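# The exact dimension of directional limit sets in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a self-joining of $k\le 3$ convex cocompact groups, Kim, Minsky and Oh proved that the directional limit set $\Lambda_u$ has Hausdorff dimension between $\psi(u)/\max_i u_i$ and $\psi(u)/\min_i u_i$, where $\psi$ is the growth indicator. They asked whether the lower bound holds for all $k$. We prove that the dimension equals $\psi(u)/\min_i u_i$ for all $k$, with no convex cocompactness or finite generation hypothesis. This follows from a directional Bishop–Jones theorem for all Zariski dense discrete subgroups of semisimple groups. In the convex cocompact case we also determine exactly when the critical Hausdorff measure is positive, and we show that the formula can fail on the boundary of the limit cone.

## 1. Introduction

### Definitions

Let $G$ be a connected semisimple real algebraic group without compact factors. Fix a Cartan decomposition $G=K\exp(\mathfrak a^+)K$, with Cartan projection $\mu$, and write $a_v=\exp v$ for $v\in\mathfrak a$. Let $X=G/K$, with base point $o$ and $d(o,go)=\|\mu(g)\|$. Let $P=MAN$ and $P^-=MAN^-$ be the standard opposite minimal parabolic subgroups.

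We give $\mathcal F=G/P$ a $K$-invariant Riemannian metric, with balls $B(\xi,r)$, Hausdorff dimension $\dim_H$ and Hausdorff measures $\mathcal H^D$. For $\xi=\kappa P$ with $\kappa\in K$, put $\xi(v)=\kappa a_vo$.

Let $\Gamma<G$ be discrete and Zariski dense. Its *limit cone* $\mathcal L$ is the asymptotic cone of $\mu(\Gamma)$. Its *growth indicator* is
$$\psi(u)=\|u\|\inf_{\mathcal C\ni u}\tau_{\mathcal C},$$
where $\mathcal C$ runs over open cones and $\tau_{\mathcal C}$ is the abscissa of convergence of $\sum_{\mu(\gamma)\in\mathcal C}e^{-\delta\|\mu(\gamma)\|}$. The cone $\mathcal L$ is convex with nonempty interior [Be]. The function $\psi$ is concave, finite and nonnegative on $\mathcal L$, positive on $\operatorname{int}\mathcal L$, and $-\infty$ outside $\mathcal L$ [Qu].

For $u\in\operatorname{int}\mathfrak a^+$, the *directional limit set* and its bounded part are
$$\Lambda_u=\{\xi:\liminf_{t\to\infty}d(\xi(tu),\Gamma o)<\infty\},\qquad \Lambda_u^b=\{\xi:\sup_{t\ge0}d(\xi(tu),\Gamma o)<\infty\}.$$
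The *shadow* of $\gamma$ is $O_R(\gamma)=\{\xi:d(\gamma o,\xi(\mathfrak a^+))\le R\}$. The *conical limit set* $\Lambda_c$ consists of the points that, for some $R$, lie in $O_R(\gamma)$ for infinitely many $\gamma$. Thus $\Lambda_u^b\subset\Lambda_u\subset\Lambda_c$.

A *self-joining* is a group
$$\Gamma=(\rho_1,\dots,\rho_k)(\Delta)<\prod_{i=1}^k\mathrm{SO}^\circ(n_i,1),$$
where each $\rho_i$ is a discrete faithful representation of a group $\Delta$. Here $\mathfrak a=\mathbb R^k$, the positive roots are the coordinates, and $\mathcal F=\prod\mathbb S^{n_i-1}$. We write $\delta_i$ for the critical exponent of $\rho_i(\Delta)$. We call the self-joining convex cocompact if every $\rho_i$ is.

### Previous results

For $k=1$, Bishop and Jones [BJ], extending work of Patterson and Sullivan, proved that $\dim_H\Lambda_c=\delta_1$ for every non-elementary discrete group.

For Zariski dense convex cocompact self-joinings, $\Lambda_c$ is the whole limit set. Kim, Minsky and Oh [KMO] proved that it has dimension $\max_i\delta_i$. They also proved that, for $k\le3$ and $u\in\operatorname{int}\mathcal L$,
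$$\frac{\psi(u)}{\max_iu_i}\le\dim_H\Lambda_u\le\frac{\psi(u)}{\min_iu_i}.\tag{1.1}$$
Their upper bound holds for all $k$, and for $k=2$ it goes back to Burger [Bu]. They ask whether the lower bound holds for all $k$. The two bounds agree only in the diagonal direction.

Pozzetti and Sambarino [PS] obtained analogous two-sided bounds for pairs of locally conformal Anosov representations, again with equality in the diagonal direction. Link [Li] computed a different kind of dimension for radial limit sets under a cocompactness assumption.

Much is now known about the local behaviour of Patterson–Sullivan measures of Anosov and relatively Anosov groups [DKO, RW]. However, for Anosov groups in rank at least $4$, all these measures give $\Lambda_u$ mass zero [BLLO]. To my knowledge, (1.1) is the best previous result for self-joinings.

### New results

**Theorem A.** *Let $\Gamma$ be any Zariski dense self-joining, with any number $k$ of factors.*

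(a) *For every $u\in\operatorname{int}\mathcal L$,*
$$\dim_H\Lambda_u=\dim_H\Lambda_u^b=\frac{\psi(u)}{\min_iu_i}.$$
*The projections of both sets to $\mathbb S^{n_i-1}$ have dimension $\psi(u)/u_i$.*

(b) *We have $\dim_H\Lambda_c=\sup_{u\in\operatorname{int}\mathcal L}\dim_H\Lambda_u=\max_i\delta_i$.*

Part (a) answers the question of [KMO] and closes the gap in (1.1). Part (b) extends their other theorem to all Zariski dense self-joinings.

For general $G$ we use a dimension adapted to the flow $a_{tu}$. Put
$$B_u(\xi,t,R)=\{\eta\in\mathcal F:d(\xi(tu),\eta(tu))\le R\}.$$
Let $\dim_uE$ be the infimum of those $\delta>0$ for which $E$ has countable covers by sets $B_u(\xi_j,t_j,1)$ with $\sum_je^{-\delta t_j}$ arbitrarily small. This is the analogue of Hausdorff dimension for Hamenstädt's boundary metric.

**Theorem B.** *Let $\Gamma<G$ be any Zariski dense discrete subgroup, and let $u\in\operatorname{int}\mathcal L$. Then*
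$$\dim_u\Lambda_u=\dim_u\Lambda_u^b=\psi(u).$$
*More generally, suppose that $G=G'\times G''$ and that the projection $\pi:\Gamma\to G'$ has finite kernel and discrete image. Then*
$$\dim_{\pi(u)}\pi(\Lambda_u)=\dim_{\pi(u)}\pi(\Lambda_u^b)=\psi(u).$$

By (2.2) below, it follows that (1.1) holds for every Zariski dense discrete subgroup of every $G$, with the $u_i$ replaced by the values $\alpha(u)$ of the positive roots.

The threshold $k\le3$ does not affect the dimension, but it does affect the Hausdorff measure. For a Zariski dense convex cocompact self-joining and $u\in\operatorname{int}\mathcal L$, there is a unique linear form $\psi_u(x)=\sum b_ix_i$ with $\psi_u\ge\psi$ and $\psi_u(u)=\psi(u)$. It has a unique Patterson–Sullivan measure $\nu_u$ [KMO, Theorem 2.4]. Call $u$ *special* if all $b_i\ge0$, and $b_i=0$ whenever $u_i>\min_ju_j$.

**Theorem C.** *Let $\Gamma$ be a Zariski dense convex cocompact self-joining, let $u\in\operatorname{int}\mathcal L$, and put $D=\psi(u)/\min_iu_i$. If $k\le3$ and $u$ is special, then $\mathcal H^D|_{\Lambda_u}$ lies between two positive multiples of $\nu_u$. In every other case $\mathcal H^D(\Lambda_u)=0$.*

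Finally, the restriction to interior directions is necessary.

**Proposition D.** *There is a Zariski dense convex cocompact self-joining with $k=3$, and a vector $u\in\partial\mathcal L$, such that $\psi(u)>0$ and $\Lambda_u=\emptyset$.*

### Method

We build a Cantor set in $\Lambda_u^b$ by alternating two kinds of group elements. Long blocks carry almost all the growth in direction $u$. Shorter correcting words, chosen according to the past, cancel the accumulated drift.

The tree construction follows Bishop and Jones [BJ]. Lemmas 3.1 and 3.2 are versions of ideas of Abels–Margulis–Soifer [AMS], Benoist [Be] and Quint [Qu]. Skenderi [Sk] used related ideas to find free semigroups of almost full critical exponent. Correcting drift is also familiar from the study of bounded Birkhoff sums; compare [FS]. The key point here is that the vector-valued drift can be kept bounded in any rank, with arbitrarily little loss of growth (Lemma 3.3 and Proposition 4.1).

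## 2. Dynamical balls

We use the standard inequality $\|\mu(g)-\mu(h)\|\le d(go,ho)$ and the following standard fact:
$$Q\subset P\text{ compact}\ \Longrightarrow\ \{a_{-v}pa_v:p\in Q,\ v\in\mathfrak a^+\}\text{ is bounded.}\tag{2.1}$$
Since $X$ is CAT(0), the function $t\mapsto d(\xi(tu),\eta(tu))$ is convex. It vanishes at $0$, so it is nondecreasing for $t\ge0$.

For $u\in\operatorname{int}\mathfrak a^+$, let $\chi_-$ and $\chi_+$ be the least and greatest values of $\alpha(u)$ over the positive roots $\alpha$.

**Lemma 2.1.** *For each $R\ge1$ there is $c>0$ such that, for all large $t$ and all $\xi$,*
$$B(\xi,e^{-\chi_+t-c})\subset B_u(\xi,t,1),\qquad B_u(\xi,t,R)\subset B(\xi,e^{-\chi_-t+c})\cap B_u(\xi,t-c,1).$$

*Proof.* By $K$-invariance, assume $\xi=eP$. If $\eta\in B_u(\xi,t,R)$, convexity gives $d(\xi(u),\eta(u))\le R/t$. The map $\eta\mapsto\eta(u)$ is a continuous injection, because $u$ is regular. So for large $t$ all the sets in question lie in a small neighbourhood of $\xi$.

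In that neighbourhood write $\eta=\exp(Y)P$, where $Y\in\mathfrak n^-$ has norm comparable to the distance from $\xi$ to $\eta$. In the Iwasawa decomposition $\exp Y=\kappa p$, the element $p\in AN$ is close to $e$. Hence so is $a_{-\tau u}pa_{\tau u}$, uniformly in $\tau\ge0$. Therefore $d(\xi(\tau u),\eta(\tau u))$ differs by at most $1/2$ from
$$f(\operatorname{Ad}(a_{-\tau u})Y),\qquad\text{where } f(Z)=d(o,\exp(Z)o).$$
The function $f$ is continuous and proper on $\mathfrak n^-$, and $f(0)=0$. All three inclusions now follow from
$$e^{\chi_-\tau}\|Z\|\le\|\operatorname{Ad}(a_{-\tau u})Z\|\le e^{\chi_+\tau}\|Z\|\qquad(Z\in\mathfrak n^-,\ \tau\ge0).\qquad\square$$

Consequently, for every $E\subset\mathcal F$,
$$\frac{\dim_uE}{\chi_+}\le\dim_HE\le\frac{\dim_uE}{\chi_-}.\tag{2.2}$$

For $g\in G$, the rays $g\cdot\xi(tu)$ and $(g\xi)(tu)$ are asymptotic by (2.1), so they stay within $d(o,go)$ of each other. With Lemma 2.1, this shows that $\dim_u$ is $G$-invariant. It also shows that conjugating $\Gamma$ by $g$ translates its limit sets by $g$. Conjugation does not change $\mathcal L$ or $\psi$.

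A Zariski dense group contains a loxodromic element [Be]. So in §§3–4 we may assume that $\Gamma$ contains an element $\gamma_0\in M\exp(\operatorname{int}\mathfrak a^+)$.

## 3. A semigroup with almost additive displacement

The big Bruhat cell $\mathcal B=N^-MAN$ is Zariski open in $G$. Each $g\in\mathcal B$ has a unique decomposition
$$g=n^-(g)\,m(g)\,a_{\ell(g)}\,n^+(g),$$
whose factors depend continuously on $g$. For $q\in P^-$ and $p\in P$ we have $\ell(qgp)=\ell(q)+\ell(g)+\ell(p)$.

Choose compact identity neighbourhoods $U\subset N^-$ and $V\subset N$ with $VU\subset\mathcal B$. Put $\mathcal U=UP/P\subset\mathcal F$ and
$$\Sigma=\{g\in\Gamma:\ gUP\subset UP,\quad P^-Vg\subset P^-V\}.$$
This is a semigroup containing $e$. Every $g\in\Sigma$ lies in $\mathcal B$ and satisfies $n^-(g)\in U$, $n^+(g)\in V$ and $g\mathcal U\subset\mathcal U$.

**Lemma 3.1.** *There is a constant $C$ such that, for all $g,h\in\Sigma$:*

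(a) $\|\ell(gh)-\ell(g)-\ell(h)\|\le C$;

(b) $d(go,\xi(v))\le\|\ell(g)-v\|+C$ *for all $\xi\in g\mathcal U$ and $v\in\mathfrak a^+$.*

*Proof.* (a) The difference equals $\ell(n^+(g)n^-(h))$, which lies in the compact set $\ell(VU)$.

(b) Write $\xi=gnP$ with $n\in U$. Since $n^+(g)n\in VU$, we have $n^+(g)n\in N^-p$ with $p$ in a fixed compact subset of $P$. As $MA$ normalizes $N^-$,
$$gn=n'a_{\ell(g)}m(g)p\quad\text{for some }n'\in N^-.$$
Now $n'P=\xi\in\mathcal U$, so $n'\in U$.

The point $go$ is at bounded distance from $n'a_{\ell(g)}o$, which is at distance $\|\ell(g)-v\|$ from $n'a_vo$. Finally, $n'=\kappa p'$ with $\kappa\in K$ and $p'$ in a fixed compact subset of $P$. By (2.1), $n'a_vo$ is at bounded distance from $\kappa a_vo=\xi(v)$. $\square$

Call $g$ *$R$-regular* if $\alpha(\mu(g))\ge R$ for every positive root $\alpha$.

**Lemma 3.2.** *There are a finite set $F\subset\Gamma$ and constants $R_0,C_0$ such that, for each $R_0$-regular $g\in\Gamma$, there is an element*
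$$\hat g\in FgF\cap\Sigma\quad\text{with}\quad\|\ell(\hat g)-\mu(g)\|\le C_0.$$

*Proof.* **Step 1.** Let $x,y$ range over compact subsets of $\mathcal B$, and let $\min_{\alpha>0}\alpha(v)\to\infty$. We claim that eventually $xa_vy\in\mathcal B$ and that, uniformly in $x,y$,
$$n^-(xa_vy)\to n^-(x),\qquad n^+(xa_vy)\to n^+(y),\qquad \ell(xa_vy)-v\to\ell(x)+\ell(y).\tag{3.1}$$
Indeed, $n^+(x)a_vn^-(y)=a_{v/2}\,z\,a_{v/2}$, where
$$z=(a_{-v/2}n^+(x)a_{v/2})(a_{v/2}n^-(y)a_{-v/2})\to e.$$
So $z\in\mathcal B$, and all its factors tend to $e$. Moreover,
$$a_{v/2}za_{v/2}=(a_{v/2}n^-(z)a_{-v/2})\;m(z)a_{v+\ell(z)}\;(a_{-v/2}n^+(z)a_{v/2}),$$
and both bracketed factors tend to $e$. Multiplying by the remaining, bounded, factors of $x$ and $y$ gives (3.1).

**Step 2.** Given $\kappa\in K$, Zariski density provides $f_1,f_2\in\Gamma$ with $f_1\kappa,\ \kappa f_2\in\mathcal B$. For large $j$,
$$n^-(\gamma_0^jf_1\kappa)\in\operatorname{int}U,\qquad n^+(\kappa f_2\gamma_0^j)\in\operatorname{int}V.$$
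These conditions are open in $\kappa$. By compactness of $K$, there are a finite set $F\subset\Gamma$ and compact sets $Q_1,Q_2\subset\mathcal B$ such that:

- $n^-(Q_1)\subset\operatorname{int}U$ and $n^+(Q_2)\subset\operatorname{int}V$;
- for every $\kappa\in K$, the set $F\kappa$ meets $Q_1$ and the set $\kappa F$ meets $Q_2$.

**Step 3.** By the Cartan decomposition, $FgF$ contains an element $\hat g=xa_{\mu(g)}y$ with $x\in Q_1$ and $y\in Q_2$. The sets $VQ_1$ and $Q_2U$ are compact subsets of $\mathcal B$, because $VU\subset\mathcal B$.

Take $R_0$ large. Applying (3.1) to the pairs $(x,yn)$ with $n\in U$ gives $\hat gU\subset UP$. Applying it to the pairs $(nx,y)$ with $n\in V$ gives $V\hat g\subset P^-V$. Thus $\hat g\in\Sigma$. The last part of (3.1) bounds $\ell(\hat g)-\mu(g)$. $\square$

We fix a choice of the map $g\mapsto\hat g$. It is at most $|F|^2$-to-one.

The next lemma supplies the correcting words. Its error bound does not depend on the size of the correction.

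**Lemma 3.3.** *For $u\in\operatorname{int}\mathcal L$, there are an open cone $\mathcal C\ni u$ and a constant $C_1$ such that every $z\in\mathcal C$ satisfies $\|z-\ell(h)\|\le C_1$ for some $h\in\Sigma$.*

*Proof.* By Lemma 3.1(a), the limit $\lambda(h)=\lim_n\ell(h^n)/n$ exists for $h\in\Sigma$. It satisfies $\lambda(h^n)=n\lambda(h)$ and $\|\lambda(h)-\ell(h)\|\le C$.

Let $r=\dim\mathfrak a$. Choose a basis $v_1,\dots,v_r$ of $\mathfrak a$, contained in $\operatorname{int}\mathcal L$, with $u=\sum v_j$. Each $v_j$ is a limit of vectors $\epsilon_n\mu(g_n)$ with $g_n\in\Gamma$ and $\epsilon_n\downarrow0$. Since $v_j\in\operatorname{int}\mathfrak a^+$, the elements $g_n$ are eventually $R_0$-regular, and $\epsilon_n\lambda(\hat g_n)\to v_j$. Hence there are $h_1,\dots,h_r\in\Sigma$ such that the $\lambda(h_j)$ form a basis in which $u$ has positive coordinates.

Use coordinates in this basis. Choose $0<\theta\le1/(2r)$ so small that $u$ belongs to
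$$\mathcal C=\Big\{z:\ z_j>0\text{ and }z_j>2\theta\sum_iz_i\text{ for all }j\Big\}.$$
Now replace all the $h_j$ by their $n$-th powers, for one large $n$. This divides all coordinates by $n$ and leaves $\mathcal C$ unchanged. So we may assume that vectors of norm at most $2C$ have all coordinates in $[-\theta,\theta]$. Then, for all $g\in\Sigma$,
$$\ell(gh_j)-\ell(g)\in e_j+[-\theta,\theta]^r,\tag{3.2}$$
where $e_j$ is the $j$-th basis vector.

Given $z\in\mathcal C$, put $g_0=e$ and $y^n=z-\ell(g_n)$. If some coordinate of $y^n$ exceeds $2$, choose $j$ with $y_j^n$ maximal and set $g_{n+1}=g_nh_j$. Otherwise stop.

By (3.2), the quantity $H(y^n)=\sum_i\max(y_i^n,0)$ decreases by at least $1-r\theta\ge1/2$ at each step. So the process stops at some time $n_*$, and
$$n_*-n\le2H(y^n)\qquad(0\le n\le n_*).$$
All coordinates of $y^{n_*}$ are at most $2$. It remains to bound them from below.

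If the index $j$ is never chosen, then
$$y_j^{n_*}\ge z_j-\theta n_*\ge z_j-2\theta\sum_iz_i>0.$$
If $j$ is chosen for the last time at step $n$, then $H(y^n)\le ry_j^n$, and
$$y_j^{n_*}\ge y_j^n-1-\theta(n_*-n)\ge y_j^n-1-2\theta ry_j^n\ge-1.$$
Thus $z-\ell(g_{n_*})\in[-1,2]^r$. $\square$

From now on, $\pi:G\to G'$ denotes a projection as in Theorem B, possibly the identity. We use the same letter for the induced projections of $X$, $\mathcal F$ and $\mathfrak a$, and we put $o'=\pi(o)$. The hypothesis on $\pi$ says that
$$J(R):=\#\{\gamma\in\Gamma:d(o',\pi(\gamma)o')\le R\}<\infty\quad\text{for all }R.$$

**Lemma 3.4.** *There is $c_0>0$ with the following property. Let $E\subset\Gamma$ be a finite set of $R_0$-regular elements with $\operatorname{diam}\pi(\mu(E))\le1$. Then there is a set $S\subset\{\hat g:g\in E\}$ with $|S|\ge c_0|E|$ such that the sets $s\mathcal U$, $s\in S$, are pairwise disjoint.*

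*Proof.* Suppose that $\xi\in\hat g\mathcal U\cap\hat h\mathcal U$ with $g,h\in E$. By Lemmas 3.1(b) and 3.2, the points $\hat go$ and $\hat ho$ lie within $C+C_0$ of $\xi(\mu(g))$ and $\xi(\mu(h))$ respectively. Projecting gives
$$d(\pi(\hat g)o',\pi(\hat h)o')\le R_1:=2(C+C_0)+1.$$
So for each $\hat g$ there are at most $J(R_1)$ such elements $\hat h$. A maximal disjoint family therefore works, with $c_0=(|F|^2J(R_1))^{-1}$. $\square$

## 4. Proofs of Theorems A and B

### The tree

**Proposition 4.1.** *Let $u\in\operatorname{int}\mathcal L$ be a unit vector and let $0<\delta<\psi(u)$. There are constants $L,R>0$, a finite set $S$ with $|S|\ge e^{\delta L}$, and elements $g_w\in\Sigma$ indexed by the finite words $w$ in $S$, such that:*

1. *for each $w$, the sets $g_{ws}\mathcal U$, $s\in S$, are pairwise disjoint subsets of $g_w\mathcal U$;*
2. *$d(g_wo,\xi(nLu))\le R$ whenever $w\in S^n$ and $\xi\in g_w\mathcal U$.*

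*Proof.* Choose $\epsilon\in(0,1)$ and $\delta'$ with $(1+\epsilon)\delta<\delta'<\psi(u)$. Take $\mathcal C$ and $C_1$ from Lemma 3.3. Choose $\beta>0$ so that the closed ball of radius $2\beta$ about $u$ lies in $\mathcal C\cap\operatorname{int}\mathfrak a^+$. All these constants are fixed before the parameter $T$ below.

**The blocks.** Apply the definition of $\psi(u)$ to the cone of vectors $v\neq0$ with $\big\|v/\|v\|-u\big\|<\beta\epsilon$. For arbitrarily large $T$, at least $e^{\delta'T}$ elements $g\in\Gamma$ have $\mu(g)$ in this cone and $T\le\|\mu(g)\|<T+1$. These elements satisfy $\|\mu(g)-Tu\|\le\beta\epsilon T+1$, and they are $R_0$-regular when $T$ is large.

Their Cartan projections can be covered by $O(T^r)$ sets of diameter $1$. Apply Lemma 3.4 to the elements belonging to the most populated of these sets. Put $L=(1+\epsilon)T$. For $T$ large we obtain a finite set $S\subset\Sigma$ such that the sets $s\mathcal U$ are pairwise disjoint and
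$$|S|\ge e^{\delta L},\qquad\|\ell(s)-Tu\|\le\beta\epsilon T+1+C_0\quad(s\in S).$$
We also take $T$ so large that $\beta\epsilon T\ge1+C_0+C_1+2C$.

**The corrections.** Starting from $g_\emptyset=e$, we construct elements $g_w$ satisfying
$$\|\ell(g_w)-nLu\|\le C_1+C\qquad(w\in S^n).\tag{4.1}$$
Given $g_w$ and $s\in S$, let $z=(n+1)Lu-\ell(g_ws)$. By Lemma 3.1(a),
$$\|z-\epsilon Tu\|\le(C_1+C)+(\beta\epsilon T+1+C_0)+C\le2\beta\epsilon T.$$
Hence $z\in\mathcal C$. Choose $h\in\Sigma$ with $\|\ell(h)-z\|\le C_1$, and define
$$g_{ws}=g_w\,s\,h.$$
Lemma 3.1(a) gives (4.1) for the word $ws$.

Property 1 holds because $g_{ws}\mathcal U\subset g_ws\mathcal U\subset g_w\mathcal U$. Property 2 follows from (4.1) and Lemma 3.1(b), with $R=C_1+2C$. $\square$

### Proof of Theorem B

Both sides are homogeneous of degree one in $u$, so assume $\|u\|=1$. Put $u'=\pi(u)$.

**Lower bound.** Fix $0<\delta<\psi(u)$ and apply Proposition 4.1. By property 2, the compact set
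$$Z=\bigcap_n\bigcup_{w\in S^n}g_w\mathcal U$$
lies in $\Lambda_u^b$. By property 1, it carries a Borel probability measure $\omega$ with $\omega(g_w\mathcal U)=|S|^{-n}$ for all $w\in S^n$. Property 1 also shows that the elements $g_w$, $w\in S^n$, are distinct.

Let $B=B_{u'}(\zeta,t,1)$ with $t\ge0$, and let $n=\lfloor t/L\rfloor$. Suppose $w\in S^n$ and $\pi(g_w\mathcal U)$ meets $B$. Property 2 and the monotonicity of the distance between rays give
$$d(\pi(g_w)o',\zeta(nLu'))\le R+1.$$
There are at most $J(2R+2)$ such words. Therefore
$$\omega(\pi^{-1}B)\le J(2R+2)\,|S|^{-n}\le J(2R+2)\,e^{\delta L}e^{-\delta t}.$$
So for covers of $\pi(Z)$ by sets $B_{u'}(\zeta_j,t_j,1)$, the sum $\sum e^{-\delta t_j}$ is bounded away from zero. Hence $\dim_{u'}\pi(\Lambda_u^b)\ge\delta$. Now let $\delta\to\psi(u)$.

**Upper bound.** This is the covering argument of [KMO]. For an integer $R\ge1$ put
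$$\Gamma_R=\{\gamma\in\Gamma:\operatorname{dist}(\mu(\gamma),\mathbb R_+u)\le R\},\qquad t_\gamma=\|\mu(\gamma)\|,$$
$$W_R(\gamma)=\{\xi:d(\xi(t_\gamma u),\gamma o)\le2R\}.$$
If $d(\xi(tu),\gamma o)\le R$, then $\|\mu(\gamma)-tu\|\le R$. So $\gamma\in\Gamma_R$ and $\xi\in W_R(\gamma)$. Thus
$$\Lambda_u\subset\bigcup_R\ \limsup_{\gamma\in\Gamma_R}W_R(\gamma).\tag{4.2}$$

For all but finitely many $\gamma$, Lemma 2.1 (with radius $4R$) shows that $\pi(W_R(\gamma))$ lies in some $B_{u'}(\zeta,t_\gamma-c,1)$, with $c$ independent of $\gamma$. Every open cone about $u$ contains $\mu(\gamma)$ for all but finitely many $\gamma\in\Gamma_R$. Hence $\sum_{\gamma\in\Gamma_R}e^{-\delta t_\gamma}<\infty$ for $\delta>\psi(u)$. Taking a small tail of this series for each $R$ gives $\dim_{u'}\pi(\Lambda_u)\le\psi(u)$. $\square$

### Proof of Theorem A(a)

Theorem B and (2.2) give $\dim_H\Lambda_u\le\psi(u)/\min_iu_i$.

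The projection $\pi_i$ to the $i$-th factor satisfies the hypothesis of Theorem B. In that factor $\chi_-=\chi_+=u_i$. So Theorem B and (2.2) give
$$\dim_H\pi_i(\Lambda_u^b)=\dim_H\pi_i(\Lambda_u)=\psi(u)/u_i.$$
Since $\pi_i$ is Lipschitz, $\dim_H\Lambda_u^b\ge\psi(u)/u_i$ for every $i$. $\square$

### Proof of Theorem A(b)

**Lemma 4.2.** *Let $b>0$, and let $E_n\subset\Gamma$ be finite sets with $|E_n|\ge e^{bn}$ and $\mu(E_n)/n$ uniformly bounded. Then some subsequential limit $v$ of vectors $\mu(g_n)/n$, with $g_n\in E_n$, satisfies $\psi(v)\ge b$.*

*Proof.* Consider the distribution of $\mu(g)/n$ for $g$ uniform in $E_n$. Take $v$ in the support of a subsequential weak limit of these distributions. For each $\epsilon>0$ there is $c_\epsilon>0$ such that, for infinitely many $n$, at least $c_\epsilon e^{bn}$ elements satisfy $\|\mu(g)-nv\|<\epsilon n$.

Orbits of $\Gamma$ grow at most exponentially, so $v\ne0$. The same count gives $\tau_{\mathcal C}\ge b/\|v\|$ for every open cone $\mathcal C\ni v$. $\square$

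In a product of hyperbolic spaces,
$$\operatorname{diam}O_R(\gamma)\le C_Re^{-\min_i\mu_i(\gamma)}.\tag{4.3}$$
For $\delta>\max_i\delta_i$ we have $\sum_\gamma e^{-\delta\min_i\mu_i(\gamma)}\le\sum_i\sum_\gamma e^{-\delta\mu_i(\gamma)}<\infty$. As in [KMO], this gives $\dim_H\Lambda_c\le\max_i\delta_i$. By part (a), it remains to show that $\sup_{u\in\operatorname{int}\mathcal L}\psi(u)/u_i\ge\delta_i$ for each $i$.

Fix $0<\delta<\delta_i$. For arbitrarily large $T$, the set $E=\{g:T\le\mu_i(g)<T+1\}$ has at least $e^{\delta T}$ elements. Each $\rho_j$ is discrete and faithful, so all but finitely many elements of $\Gamma$ are $R_0$-regular. For large $T$, Lemma 3.4 with $\pi=\pi_i$ gives a set $S\subset FEF\cap\Sigma$ with $|S|\ge c_0e^{\delta T}>1$ and pairwise disjoint sets $s\mathcal U$.

By this disjointness, the $|S|^n$ products of length $n$ in $S$ are distinct. By the triangle inequality, they satisfy $\mu_i\le n(T+C_2)$, where $C_2=1+2\max_{f\in F}\|\mu(f)\|$. Lemma 4.2 gives $v\in\mathcal L$ with $v_i\le T+C_2$ and $\psi(v)\ge\log|S|$.

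Add to $v$ a unit vector of $\operatorname{int}\mathcal L$. The sum $u$ lies in $\operatorname{int}\mathcal L$, and $\psi(u)\ge\psi(v)$ by concavity and homogeneity. Thus
$$\frac{\psi(u)}{u_i}\ge\frac{\delta T+\log c_0}{T+C_2+1}.$$
Let $T\to\infty$ and then $\delta\to\delta_i$. $\square$

## 5. Proof of Theorem C

Write $\nu=\nu_u$, and let $\Lambda$ be the limit set, which is the support of $\nu$. We use the following known results.

- **Shadow lemma** [KMO, Lemma 5.5]. For each sufficiently large $R$, we have $\nu(O_R(\gamma))\asymp e^{-\psi_u(\mu(\gamma))}$ uniformly in $\gamma\in\Gamma$.
- **Rank at least 4** [BLLO, Theorem 1.6]. If $k\ge4$, then $\sum_{\gamma\in\Gamma_R}e^{-\psi_u(\mu(\gamma))}<\infty$ for all $R$.
- **Rank at most 3** [BLLO, Theorems 1.4 and 1.6]. If $k\le3$, then $\nu(\Lambda_u)=1$, and the flow $a_{tu}$ on $\Gamma\backslash G/M$ is conservative and ergodic for the Bowen–Margulis–Sullivan measure. This measure is $A$-invariant, and in Hopf coordinates it is locally equivalent to $\nu\otimes\nu\otimes\mathrm{Leb}$.
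- **Density theorem** [Ma, Theorem 6.9]. Put $\Theta(\xi)=\limsup_{r\to0}r^{-D}\nu(B(\xi,r))$. If $\Theta\ge b>0$ on a Borel set $E$, then $\mathcal H^D(E)\le C'\nu(E)/b$, with $C'$ independent of $E$ and $b$.

Normalize $\|u\|=1$, and define
$$\Phi(x)=D\min_ix_i-\psi_u(x).$$
This function is Lipschitz, positively homogeneous and superadditive, and $\Phi(u)=0$.

**Step 1: $u$ is special if and only if $\Phi\le0$ on $\mathbb R^k$.** If $u$ is special, then $\Phi(u)=0$ gives $\sum b_i=D$, and hence $\Phi\le0$.

Conversely, suppose $\Phi\le0$. Evaluating at $\pm(1,\dots,1)$ gives $\sum b_i=D$. Evaluating at the coordinate vectors gives $b_i\ge0$. Then $0=-\Phi(u)=\sum_i b_i(u_i-\min_ju_j)$, so $u$ is special.

**Step 2: the case $k\ge4$.** For $\gamma\in\Gamma_R$, Lemma 2.1 gives
$$(\operatorname{diam}W_R(\gamma))^D\lesssim e^{-\psi(u)t_\gamma}\asymp e^{-\psi_u(\mu(\gamma))}.$$
The right side is summable over $\Gamma_R$. By (4.2), $\mathcal H^D(\Lambda_u)=0$.

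From now on assume $k\le3$.

**Step 3: a lower bound for the density.** Let $R$ be large and $v\in\mathbb R^k$. Suppose that $d(\xi(t_ju+v),\gamma_jo)\le R$ with $t_j\to\infty$. For large $j$ we have $\xi\in O_R(\gamma_j)$ and $\|\mu(\gamma_j)-t_ju-v\|\le R$. Also $\Phi(t_ju+v)\ge\Phi(v)$. The shadow lemma and (4.3) therefore give
$$\Theta(\xi)\ge c_Re^{\Phi(v)},\tag{5.1}$$
where $c_R>0$ is independent of $\xi$ and $v$.

Take $v=0$ and let $R$ run through the large integers. The density theorem shows that $\mathcal H^D|_{\Lambda_u}$ is absolutely continuous with respect to $\nu$.

**Step 4: typical points.** Let $\Omega$ be the support of the Bowen–Margulis–Sullivan measure. Fix $x_0=\Gamma g_0M\in\Omega$ and a large $R>d(o,g_0o)$. By conservativity and ergodicity, almost every forward orbit accumulates at every point of $\Omega$. So for $\nu$-almost every $\xi$ there is $g\in G$ with $gP=\xi$ such that the orbit $\Gamma ga_{tu}M$ has this property.

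Write $g=\kappa a_wn$ in the Iwasawa decomposition. For any $v\in\mathbb R^k$,
$$d(ga_{tu+v-w}o,\ \xi(tu+v))\to0\qquad(t\to\infty).$$
The orbit accumulates at $x_0a_{w-v}\in\Omega$, so $\liminf_{t\to\infty}d(\xi(tu+v),\Gamma o)<R$. Thus, for $\nu$-almost every $\xi$, (5.1) holds for every $v$, with one fixed $R$.

If $u$ is not special, then $\sup\Phi=\infty$, and so $\Theta=\infty$ $\nu$-almost everywhere. The density theorem and the absolute continuity from Step 3 give $\mathcal H^D(\Lambda_u)=0$. If $u$ is special, the same reasoning with $v=0$ gives $\mathcal H^D|_{\Lambda_u}\le(C'/c_R)\,\nu$.

**Step 5: positivity for special $u$.** Each orbit map $\Delta\to\mathbb H^{n_i}$ is a quasi-isometric embedding, and $\Lambda$ is identified with $\partial\Delta$. Given $\xi\in\Lambda$, take a word-geodesic ray $(\gamma_n)$ from $e$ to $\xi$. Put $r_n=e^{-\min_i\mu_i(\gamma_n)}$.

Let $\eta\in\Lambda\cap B(\xi,r_n)$, and let $i$ attain this minimum. By the Morse lemma, the ray $[o_i,\xi_i)$ passes uniformly close to $\rho_i(\gamma_n)o_i$. So does $[o_i,\eta_i)$, because the angle between the two rays is $O(e^{-\mu_i(\gamma_n)})$.

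By the Morse lemma again, a word geodesic from $e$ to $\eta$ passes uniformly close to $\gamma_n$. Applying the Morse lemma in every factor now gives $\eta\in O_{R'}(\gamma_n)$ for a uniform $R'$. Since $\Phi\le0$,
$$\nu(B(\xi,r_n))\lesssim e^{-\psi_u(\mu(\gamma_n))}\le r_n^D.$$

We have $r_0=1$ and $r_n\to0$, and consecutive radii have uniformly bounded ratios. Hence $\nu(B(\xi,r))\lesssim r^D$ for all $\xi\in\Lambda$ and $r>0$. Since $\nu(\Lambda_u)=1$, the mass distribution principle gives $\mathcal H^D|_{\Lambda_u}\ge c\,\nu$ for some $c>0$. $\square$

## 6. Proof of Proposition D

**The representations.** Let $\sigma_1:F_2\to\mathrm{SO}^\circ(2,1)$ be a Schottky representation. Let $\sigma_2$ send the two generators to high powers of their $\sigma_1$-images. Fix $o\in\mathbb H^2$ and write $|x|_j=d(o,\sigma_j(x)o)$. If the power is large enough, then $|x|_2\ge2|x|_1$ for all $x$.

Choose a geodesic through $o$ whose endpoints $\zeta_\pm$ lie outside the limit set of $\sigma_1(F_2)$. Let $T_L$ be translation by $L$ along it. On $\Delta=\Delta_1*\Delta_2$, with $\Delta_1=\Delta_2=F_2$, define
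$$\rho_1=\sigma_1*T_L\sigma_2T_L^{-1},\qquad\rho_2=\sigma_1*T_{2L}\sigma_2T_{2L}^{-1},\qquad\rho_3=\sigma_2*T_L\sigma_1T_L^{-1}.$$

For $x\ne e$, the points $\sigma_j(x)o$ and $\sigma_j(x)\zeta_\pm$ stay uniformly away from $\zeta_\pm$ in the closed disc. So the broken geodesics with vertices $\zeta_\pm,\ o,\ \sigma_j(x)o,\ \sigma_j(x)\zeta_\pm$ are uniform quasi-geodesics.

A word $w=x_1\cdots x_m$ with $m$ syllables determines a broken geodesic from $o$ to $\rho_i(w)o$. It has one segment for each syllable. It also has between $m-1$ and $m+1$ connecting segments, of length $L$ for $i=1,3$ and $2L$ for $i=2$. For large $L$, the local-to-global principle shows that this path is a quasi-geodesic with constants independent of $L$. Hence each $\rho_i$ is faithful and convex cocompact. Moreover, $\mu_i(w)$ differs from the length of the path by at most $cm$, with $c$ independent of $L$.

The syllable segments have the same lengths for $\rho_1$ and $\rho_2$. Therefore
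$$\mu_2(w)-\mu_1(w)\ge(L-2c)m-3L.\tag{6.1}$$
Fix a large $L>2c$.

The three representations have pairwise different marked length spectra. For $\rho_1$ and $\rho_2$, apply (6.1) to the powers of a two-syllable word. For $\rho_3$, restrict to $\Delta_1$. By Goursat's lemma, the self-joining is Zariski dense.

**The direction.** By (6.1), $\mathcal L\subset\{v_2\ge v_1\}$. The difference $\mu_2-\mu_1$ is bounded on $\Delta_1\cup\Delta_2$. We have $\mu_3\ge2\mu_1$ on $\Delta_1$, and $\mu_3\le\mu_1/2+O(1)$ on $\Delta_2$.

Apply Lemma 4.2 to the $2^n$ positive words of length $n$ in each free factor. After rescaling, we obtain vectors $(1,1,p)$ and $(1,1,q)$, with $p\ge2$ and $q\le1/2$, at which $\psi>0$. By concavity, $u=(1,1,1)$ satisfies $\psi(u)>0$. Since $u_1=u_2$, it lies in $\partial\mathcal L$.

**Emptiness.** Suppose $\xi\in\Lambda_u$, and regard $\xi$ as an infinite reduced word. By the Morse lemma, infinitely many prefixes $w$ of $\xi$ have $\mu(w)$ within a bounded distance of $\mathbb R_+u$. By (6.1), these prefixes have boundedly many syllables. So $\xi$ ends in an infinite word in $\Delta_1$ or in $\Delta_2$.

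Along the prefixes of $\xi$ we then have $\liminf\mu_3/\mu_1\ge2$ or $\limsup\mu_3/\mu_1\le1/2$. Both contradict $\mu_3/\mu_1\to1$ along a subsequence. Hence $\Lambda_u=\emptyset$. $\square$
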